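\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ki}{\kappa_\infty}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Dirac operators with several domain walls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu, Watson and Weinstein showed that a one-dimensional Dirac operator whose mass has two domain walls, a large distance $2\delta$ apart, has exactly two eigenvalues near zero. They computed the eigenvalues up to an error of order $e^{-4\ki\delta}$ and the eigenfunctions up to an error of order $e^{-2\ki\delta}$, where $\pm\ki$ are the values of the mass away from the walls. We give a short proof of this theorem, and of its version for $n$ walls, using integration by parts and the spectral theorem.

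The main step is an inequality with no error term, obtained by restricting a function to each wall and continuing it by constants. It shows that $n$ disjoint walls carry at most $n$ eigenvalues in the whole spectral gap, whatever their separation. The spectral projections of the $n$ single wall zero modes therefore span all bound states in the gap when $\delta$ is large, and it remains to diagonalize one Hermitian matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An interface between two gapped periodic media can trap waves. When the two gaps open from a Dirac point, the trapped states are governed by the operator $\D_\kappa=i\sigma_3\partial_x+\kappa(x)\sigma_1$; see \cite{FLW16,FLW17}. The mass $\kappa$ is a \emph{domain wall}: it passes from $-\ki$ to $\ki$ across the interface. The sign change forces $\D_\kappa$ to have a localized \emph{zero mode}, which is also familiar from field theory \cite{JR} and from the theory of polyacetylene \cite{SSH}.

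If several walls are placed side by side, their zero modes interact. Lu, Watson and Weinstein \cite[Theorem 2.2]{LWW} proved the following, assuming that a single wall has no other eigenvalue in the gap $(-\ki,\ki)$.
\begin{quote}
\it Fix $0<K<\ki$. Two walls at a sufficiently large distance $2\delta$ produce exactly two eigenvalues in $[-K,K]$. They are simple and equal $\pm c\,e^{-2\ki\delta}+O(e^{-4\ki\delta})$, with an explicit $c>0$. The eigenfunctions are explicit combinations of the two zero modes, up to $O(e^{-2\ki\delta})$ in $L^2$.
\end{quote}
Their proof begins with an energy estimate, obtained from a partition of unity. It then inverts a projected operator with the help of elliptic regularity, forms a Schur complement which depends nonlinearly on the energy, and finds the zeros of its determinant by Rouch\'e's theorem.

\medskip
\noindent{\it Question: Can these bound states be counted and computed without localization estimates and without a nonlinear eigenvalue problem?}
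\medskip

We show that they can. Let $P$ be the spectral projection of the $n$ wall operator onto the whole gap. The proof rests on two observations.
\begin{enumerate}
\item[(a)] The rank of $P$ is at most $n$ (Proposition \ref{prop:count}). Indeed, when the energy of the squared operator is measured from the threshold $\ki^2$, a function costs nothing where it is constant outside the walls. Each wall can thus be compared with an isolated wall, with no loss.
\item[(b)] Applying $P$ changes the shifted zero modes by $O(e^{-2\ki\delta})$, and the matrix elements of the operator between them by the square of this amount (Proposition \ref{prop:proj}).
\end{enumerate}
For two walls, symmetry leaves only one matrix element to compute, and it is a boundary term. This gives Theorem \ref{th:two}, which is slightly stronger than the result quoted above because it also excludes eigenvalues between $K$ and $\ki$. The same two observations give the result for every $n$ (Theorem \ref{th:n}), which is stated in \cite{LWW} and proved there in detail for $n=2,3$. No result of \cite{LWW} is used.

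Both observations have ancestors in the theory of Schr\"odinger operators. Observation (a) is a form of Neumann bracketing \cite[Section XIII.15]{RS}. It is the Dirac analogue of the fact that a potential on the line has no more bound states than its fragments have in total; see Aktosun, Klaus and van der Mee \cite{AKM}, and \cite{Klaus} for earlier work on two distant wells. Projecting approximate eigenfunctions as in (b) is the interaction matrix method of Helffer and Sj\"ostrand \cite{HS}; see \cite{HKS} for an abstract version. Expressing a splitting as a boundary term is also classical; see, for example, \cite{Harrell}. Our contribution is to notice that (a) can replace all of the localization analysis which usually precedes (b).

The only other approach to the theorem that we know of is sketched in \cite[Appendix B]{LWW}, and relies on the semiclassical theory of Witten Laplacians. Double potential wells for Dirac operators are treated in \cite{HK}, and variational estimates for gap eigenvalues in one dimension in \cite{JK,SW}. A two-level model of interacting zero modes is used in the recent physics paper \cite{Mandal}.

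\subsection{Notation}
We write $\Hs=L^2(\R;\C^2)$ and $\Hs^1=H^1(\R;\C^2)$. The inner products $\ip{\cdot}{\cdot}$ of complex vectors and $\ip{\cdot}{\cdot}_\Hs$ of $\Hs$ are antilinear in the first slot, and their norms are $|\cdot|$ and $\|\cdot\|$. The Pauli matrices are
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The symbol $O(\cdot)$ refers to the limit $\delta\to\infty$, with constants depending only on the wall $\kappa$ and the number of walls $n$. We write $O_\Hs(\cdot)$ for an error measured in $\Hs$.

\section{Statement of results}

For a bounded real function $m$, let
\begin{equation}\label{eq:D}
\D_m:=i\sigma_3\partial_x+m\sigma_1=i\sigma_3(\partial_x+m\sigma_2).
\end{equation}
This is a bounded symmetric perturbation of $i\sigma_3\partial_x$, so it is self-adjoint on $\Hs$ with domain $\Hs^1$. Since distinct Pauli matrices anticommute,
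\begin{equation}\label{eq:sym}
\sigma_2\D_m\sigma_2=-\D_m,\qquad \sigma_3\D_m\sigma_3=\D_{-m}.
\end{equation}
The following definition and assumption are those of \cite{LWW}.

\begin{definition}[Domain wall]
Fix $\ki>0$. A domain wall is an odd real function $\kappa\in C^1(\R)$ with $\kappa(x)=\ki$ for $x\ge1$.
\end{definition}

\subsection{The single wall operator and its gap}
By \eqref{eq:D}, the operator $\D_\kappa$ annihilates
\[
\alpha_\star(x):=\gamma\begin{pmatrix}1\\ i\end{pmatrix}e^{-\int_0^x\kappa(y)\,dy},
\]
where $\gamma>0$ is chosen so that $\|\alpha_\star\|=1$. This function is even, $\sigma_2\alpha_\star=\alpha_\star$, and there is a constant $c>0$ such that
\begin{equation}\label{eq:decay}
|\alpha_\star(x)|^2=c\,e^{-2\ki|x|}\qquad\text{for }|x|\ge1.
\end{equation}

\begin{assumption}[Spectral gap]\label{as:gap}
The only eigenvalue of $\D_\kappa$ in $(-\ki,\ki)$ is zero, in the sense that $\|\D_\kappa f\|\ge\ki\|f\|$ for every $f\in\Hs^1$ orthogonal to $\alpha_\star$.
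\end{assumption}

\subsection{Shifted walls and their zero modes}
Let $n\ge2$ and $\delta>1$. We number the walls from right to left. For $1\le j\le n$, the $j$th wall has center $x_j:=(n+1-2j)\delta$ and \emph{core} $I_j:=[x_j-1,x_j+1]$. The cores are disjoint. Set
\[
\kappa_j(x):=(-1)^{j-1}\kappa(x-x_j),\qquad
\alpha_j(x):=\sigma_3^{\,j-1}\alpha_\star(x-x_j).
\]
By \eqref{eq:sym}, the unitary map $g\mapsto\sigma_3^{\,j-1}g(\cdot-x_j)$ carries $\D_\kappa$ to $\D_{\kappa_j}$. Hence Assumption \ref{as:gap} passes to the pair $(\D_{\kappa_j},\alpha_j)$, and we have
\begin{equation}\label{eq:modes}
\|\alpha_j\|=1,\qquad \D_{\kappa_j}\alpha_j=0,\qquad \sigma_2\alpha_j=(-1)^{j-1}\alpha_j.
\end{equation}

The $n$ wall mass is defined by $\kappa^\delta(x):=\kappa_j(x)$, where $x_j$ is a center nearest to $x$. Between $I_{j+1}$ and $I_j$, the functions $\kappa_{j+1}$ and $\kappa_j$ equal the same constant. So $\kappa^\delta$ is well defined and $C^1$, and
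\begin{equation}\label{eq:agree}
\kappa^\delta(x)=\kappa_j(x)\qquad\text{for }|x-x_j|\le2\delta-1.
\end{equation}
We abbreviate
\[
\D:=\D_{\kappa^\delta},\qquad \eps:=e^{-2\ki\delta},\qquad
\mu:=|\alpha_\star(\delta)|^2=2\gamma^2e^{-2\int_0^\delta\kappa(y)\,dy}=c\,\eps .
\]

When $n=2$, the mass is $\kappa(x-\delta)$ for $x\ge0$ and $-\kappa(x+\delta)$ for $x\le0$. The modes $\alpha_1=\alpha_\star(\cdot-\delta)$ and $\alpha_2=\overline{\alpha_\star(\cdot+\delta)}$ are called $\alpha_\star^R$ and $\alpha_\star^L$ in \cite{LWW}.

\begin{theorem}\label{th:two}
Suppose that $n=2$ and that $\kappa$ satisfies Assumption \ref{as:gap}. For all sufficiently large $\delta$, the spectrum of $\D$ in $(-\ki,\ki)$ consists of exactly two simple eigenvalues,
\[
E_\pm^\delta=\pm2\gamma^2e^{-2\int_0^\delta\kappa(y)\,dy}+O(e^{-4\ki\delta}).
\]
They have normalized eigenfunctions
\[
\alpha_\pm^\delta=\frac1{\sqrt2}\,(\alpha_1\pm i\alpha_2)+O_\Hs(e^{-2\ki\delta}).
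\]
In particular, for each $0<K<\ki$ and all $\delta$ larger than some $\delta_0(K)$, the eigenvalues of $\D$ in $[-K,K]$ are precisely $E^\delta_+$ and $E^\delta_-$.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.2]{LWW} the prefactor of the eigenfunctions is printed as $\gamma/\sqrt2$. Since $\alpha_1,\alpha_2$ are orthonormal, normalization requires $1/\sqrt2$, which is also the value produced by the proof given there.
\end{remark}

For general $n$, let $J$ be the Hermitian $n\times n$ matrix whose only non-zero entries are $J_{j+1,j}=i$ and $J_{j,j+1}=-i$. Thus $\mu J$ is the matrix $M_0(\delta)$ of \cite[Theorem 2.3]{LWW}. The identity $\sin(j-1)\theta+\sin(j+1)\theta=2\cos\theta\sin j\theta$ shows that $J$ has the distinct eigenvalues and unit eigenvectors
\[
\lambda_p=2\cos\frac{p\pi}{n+1},\qquad
v_p(j)=\sqrt{\frac2{n+1}}\;i^{\,j-1}\sin\frac{jp\pi}{n+1},\qquad 1\le p\le n.
\]

\begin{theorem}\label{th:n}
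Suppose that $n\ge2$ and that $\kappa$ satisfies Assumption \ref{as:gap}. For all sufficiently large $\delta$, the spectrum of $\D$ in $(-\ki,\ki)$ consists of exactly $n$ simple eigenvalues $E_1^\delta>\dots>E_n^\delta$. These eigenvalues, and suitably chosen normalized eigenfunctions $\psi_p^\delta$, satisfy
\[
E_p^\delta=\mu\lambda_p+O(e^{-4\ki\delta}),\qquad
\psi_p^\delta=\sum_{j=1}^n v_p(j)\,\alpha_j+O_\Hs(e^{-2\ki\delta}).
\]
Zero is one of the eigenvalues if and only if $n$ is odd.
\end{theorem}

\begin{remark}
The remarks in \cite{LWW} indicate extensions beyond the hypotheses of the theorems, for example to walls which reach $\pm\ki$ only asymptotically. We do not treat these. Our count uses the fact that the mass is constant outside the cores.
\end{remark}

\section{Proof of Theorem \ref{th:two} on the bound states of two walls (strategy)}\label{sec:two}

Let $P$ be the spectral projection of $\D$ for the open interval $(-\ki,\ki)$. Its range lies in $\Hs^1$ and is invariant under $\D$. Our task is to diagonalize $\D$ on this range. We use two propositions, valid for every $n$ and proved in Appendix \ref{sec:key}.

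\begin{proposition}[Counting]\label{prop:count}
Under Assumption \ref{as:gap}, $\dim\ran P\le n$ for every $\delta>1$.
\end{proposition}

\begin{proposition}[Projected zero modes]\label{prop:proj}
For all $j$ and $l$,
\begin{gather*}
\|\D\alpha_j\|=O(\eps),\qquad \|\alpha_j-P\alpha_j\|=O(\eps),\\
\ip{P\alpha_l}{\D P\alpha_j}_\Hs=\ip{\alpha_l}{\D\alpha_j}_\Hs+O(\eps^2).
\end{gather*}
\end{proposition}

To evaluate the last inner product, choose $y\in\R$ and integrate by parts on $(-\infty,y)$:
\begin{equation}\label{eq:green}
\ip{\alpha_l}{\D\alpha_j}_\Hs
=i\ip{\alpha_l(y)}{\sigma_3\alpha_j(y)}
+\int_{-\infty}^y\ip{\D\alpha_l}{\alpha_j}\,dx
+\int_y^\infty\ip{\alpha_l}{\D\alpha_j}\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:two}]
Take $l=2$, $j=1$ and $y=0$ in \eqref{eq:green}. Both integrals vanish, because $\D\alpha_2=0$ for $x<0$ and $\D\alpha_1=0$ for $x>0$. Since $\alpha_\star$ is even, $\sigma_3\alpha_1(0)=\sigma_3\alpha_\star(\delta)=\alpha_2(0)$. Therefore
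\begin{equation}\label{eq:hop}
\ip{\alpha_2}{\D\alpha_1}_\Hs=i\mu .
\end{equation}

For large $\delta$, Proposition \ref{prop:proj} allows us to define
\[
e_j:=P\alpha_j/\|P\alpha_j\|=\alpha_j+O_\Hs(\eps),\qquad j=1,2.
\]
The interval $(-\ki,\ki)$ is symmetric about zero, so $P$ commutes with $\sigma_2$ by \eqref{eq:sym}. Hence $\sigma_2e_1=e_1$ and $\sigma_2e_2=-e_2$. It follows that $e_1,e_2$ are orthonormal, and by Proposition \ref{prop:count} they form a basis of $\ran P$.

By \eqref{eq:sym}, $\D$ exchanges the two eigenspaces of $\sigma_2$. Thus
\[
\D e_1=z\,e_2,\qquad \D e_2=\bar z\,e_1,\qquad\text{where } z:=\ip{e_2}{\D e_1}_\Hs .
\]
Proposition \ref{prop:proj}, \eqref{eq:hop} and $\mu=c\eps$ give $z=i\mu\,(1+O(\eps))\ne0$. The eigenvalues of $\D$ on $\ran P$ are therefore $\pm|z|=\pm\mu+O(\eps^2)$, with normalized eigenfunctions
\[
\frac1{\sqrt2}\Big(e_1\pm\frac z{|z|}\,e_2\Big)=\frac1{\sqrt2}(\alpha_1\pm i\alpha_2)+O_\Hs(\eps).\qedhere
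\]
\end{proof}

\section{The case of $n$ domain walls}

With more walls we must check that only neighbors interact at leading order. The next statement replaces \eqref{eq:hop} and is proved in Appendix \ref{sec:entries}.

\begin{proposition}\label{prop:entries}
As $n\times n$ matrices indexed by $(l,j)$,
\[
\big(\ip{\alpha_l}{\alpha_j}_\Hs\big)=\mathrm{Id}+O(\eps),\qquad
\big(\ip{\alpha_l}{\D\alpha_j}_\Hs\big)=\mu J+O(\eps^2).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:n}]
By Propositions \ref{prop:proj} and \ref{prop:entries}, the Gram matrix $G$ of $P\alpha_1,\dots,P\alpha_n$ is $\mathrm{Id}+O(\eps)$. For large $\delta$, the vectors
\[
e_j:=\sum_l(G^{-1/2})_{lj}\,P\alpha_l=\alpha_j+O_\Hs(\eps)
\]
are orthonormal, so they form a basis of $\ran P$ by Proposition \ref{prop:count}. The matrix of $\D$ in this basis is
\[
G^{-1/2}\big(\mu J+O(\eps^2)\big)G^{-1/2}=\mu(J+B),\qquad B=B^*=O(\eps).
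\]
By the min-max principle, the eigenvalues of $J+B$ in decreasing order are $\lambda_p'=\lambda_p+O(\eps)$. They are distinct for large $\delta$. Let $w_p$ be corresponding unit eigenvectors. The identity
\[
(\lambda_q'-\lambda_p)\ip{w_q}{v_p}=\ip{w_q}{Bv_p}
\]
gives $\ip{w_q}{v_p}=O(\eps)$ for $q\ne p$, so $w_p=v_p+O(\eps)$ after a choice of phase. Then $E_p^\delta=\mu\lambda_p'$ and $\psi_p^\delta=\sum_jw_p(j)e_j$ have the stated expansions.

Finally, by \eqref{eq:sym} the set of these $n$ distinct eigenvalues is symmetric about zero. It therefore contains zero exactly when $n$ is odd.
\end{proof}

\appendix

\section{Proof of Theorem \ref{th:two} (the two key propositions)}\label{sec:key}

\subsection{Proof of Proposition \ref{prop:count}}
Let $f\in\Hs^1$, and let $m$ be $\kappa^\delta$ or one of the $\kappa_j$. By \eqref{eq:D},
\[
|\D_mf|^2=|f'+m\sigma_2f|^2=|f'|^2+m^2|f|^2+m\,\partial_x\ip{f}{\sigma_2f}.
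\]
Integrating the last term by parts, we obtain
\begin{equation}\label{eq:Q}
\|\D_mf\|^2-\ki^2\|f\|^2=Q_m(f):=\int_\R\Big(|f'|^2+\ip{f}{(m^2-\ki^2-m'\sigma_2)f}\Big)\,dx .
\end{equation}
The matrix $m^2-\ki^2-m'\sigma_2$ vanishes outside $I_j$ if $m=\kappa_j$, and outside $\bigcup_jI_j$ if $m=\kappa^\delta$.

Let $f_j$ be the continuous function which equals $f$ on $I_j$ and is constant on each side of $I_j$. It need not lie in $\Hs$, but the integral $Q_{\kappa_j}(f_j)$ makes sense. Its integrand vanishes off $I_j$, and on $I_j$ it agrees with that of $Q_{\kappa^\delta}(f)$. Outside the cores, the integrand of $Q_{\kappa^\delta}(f)$ is $|f'|^2\ge0$. Hence
\begin{equation}\label{eq:split}
Q_{\kappa^\delta}(f)\ge\sum_{j=1}^nQ_{\kappa_j}(f_j).
\end{equation}

For $g\in\Hs^1$, Assumption \ref{as:gap} applied to $g-\ip{\alpha_j}{g}_\Hs\,\alpha_j$ reads
\[
Q_{\kappa_j}(g)\ge-\ki^2\,|\ip{\alpha_j}{g}_\Hs|^2 .
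\]
Choose $g(x)=e^{-t\dist(x,I_j)}f_j(x)$ with $t>0$. Then
\[
Q_{\kappa_j}(g)=Q_{\kappa_j}(f_j)+\frac t2\big(|f(x_j-1)|^2+|f(x_j+1)|^2\big).
\]
Since $f_j$ is bounded and $\alpha_j$ is integrable, $\ip{\alpha_j}{g}_\Hs$ converges as $t\to0$ to
\[
\ell_j(f):=\int_\R\ip{\alpha_j}{f_j}\,dx ,
\]
which is linear in $f$. So $Q_{\kappa_j}(f_j)\ge-\ki^2|\ell_j(f)|^2$, and \eqref{eq:Q} and \eqref{eq:split} give
\begin{equation}\label{eq:main}
\|\D f\|^2-\ki^2\|f\|^2\ \ge\ -\ki^2\sum_{j=1}^n|\ell_j(f)|^2,\qquad f\in\Hs^1 .
\end{equation}
By the spectral theorem, the left side of \eqref{eq:main} is strictly negative for every non-zero $f\in\ran P$. The linear map $(\ell_1,\dots,\ell_n):\ran P\to\C^n$ is therefore injective. \qed

\subsection{Proof of Proposition \ref{prop:proj}}
Integrating \eqref{eq:decay} gives
\begin{equation}\label{eq:tail}
\|\alpha_j\|_{L^2(|x-x_j|\ge2\delta-1)}=O(\eps).
\end{equation}
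By \eqref{eq:modes}, $\D\alpha_j=(\kappa^\delta-\kappa_j)\sigma_1\alpha_j$. The factor $\kappa^\delta-\kappa_j$ is bounded by $2\sup|\kappa|$, and by \eqref{eq:agree} it vanishes for $|x-x_j|\le2\delta-1$. So \eqref{eq:tail} gives $\|\D\alpha_j\|=O(\eps)$. Next, by the spectral theorem,
\[
\ki\|(1-P)\alpha_j\|\le\|\D(1-P)\alpha_j\|\le\|\D\alpha_j\|=O(\eps).
\]
Finally, since $P$ commutes with $\D$, the Cauchy--Schwarz inequality gives
\[
\ip{\alpha_l}{\D\alpha_j}_\Hs-\ip{P\alpha_l}{\D P\alpha_j}_\Hs
=\ip{(1-P)\alpha_l}{\D\alpha_j}_\Hs=O(\eps^2).
\]
This proves all three estimates. \qed

\section{Proof of Proposition \ref{prop:entries}}\label{sec:entries}

On the diagonal, $\|\alpha_j\|=1$ and $\ip{\alpha_j}{\D\alpha_j}_\Hs=0$, because $\alpha_j$ and $\D\alpha_j$ lie in opposite eigenspaces of $\sigma_2$. Both matrices are Hermitian, so it remains to consider $l>j$. Then $x_l<x_j$. We use \eqref{eq:green} at the midpoint $y=(x_l+x_j)/2$, which is at distance $(l-j)\delta$ from both centers.

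\smallskip
\noindent\emph{The case $l=j+1$.} The two modes are orthogonal by \eqref{eq:modes}. Since $\sigma_3\alpha_j(y)=\sigma_3^{\,j}\alpha_\star(\delta)=\alpha_l(y)$, the boundary term in \eqref{eq:green} is $i\mu$. The function $\D\alpha_l$ vanishes on $[x_l,y]$, and $\D\alpha_j$ vanishes on $[y,x_j]$. The two integrals in \eqref{eq:green} thus contribute at most
\[
\|\D\alpha_l\|\,\|\alpha_j\|_{L^2(-\infty,x_l)}+\|\alpha_l\|_{L^2(x_j,\infty)}\,\|\D\alpha_j\|
\]
in modulus. This is $O(\eps^2)$ by Proposition \ref{prop:proj} and \eqref{eq:tail}.

\smallskip
\noindent\emph{The case $l\ge j+2$.} Now $\|\alpha_j\|_{L^2(-\infty,y)}$ and $\|\alpha_l\|_{L^2(y,\infty)}$ are $O(\eps)$ by \eqref{eq:tail}. The Cauchy--Schwarz inequality on each side of $y$ shows that $\ip{\alpha_l}{\alpha_j}_\Hs=O(\eps)$, and that both integrals in \eqref{eq:green} are $O(\eps^2)$. The boundary term has modulus at most $|\alpha_\star((l-j)\delta)|^2=c\,\eps^{l-j}\le c\,\eps^2$. \qed

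\end{document}
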